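\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}

\title{An asymptotically sharp degree bound for $K_t$-minor-free graphs with positive Lin--Lu--Yau curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected locally finite graph with no $K_t$ minor, minimum degree at least $t-1$, and positive Lin--Lu--Yau curvature. Song bounded the maximum degree and the order of $G$ by polynomials in $t$, and Lu lowered these bounds to $O(t^3\log^{3/2}t)$ and $O(t^{19}\log^9t)$. We prove that
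\[
\Delta(G)\le\Bigl(\frac12+o(1)\Bigr)t^2\qquad\text{and}\qquad |V(G)|=O(t^6\log^5t).
\]
A construction shows that the degree bound is asymptotically sharp. In particular, Song's question whether the maximum degree is $O(t)$ has a negative answer.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the Bonnet--Myers theorem, a complete Riemannian manifold whose Ricci curvature has a positive lower bound is compact. Ollivier~\cite{Ollivier} used optimal transport to extend Ricci curvature to Markov chains, and Lin, Lu and Yau~\cite{LLY} adapted his definition to graphs. Their curvature $\kappa(x,y)$, recalled in Section~\ref{sec:curv}, measures the rate at which two lazy random walks started at $x$ and $y$ can be brought together. A graph is \emph{positively curved} if all its edges have positive curvature.

A connected positively curved graph of bounded degree is finite, so one looks for hypotheses that bound the degrees. Lu and Wang~\cite{LuWang} showed that a positively curved planar graph of minimum degree at least three has maximum degree at most $17$. Degree bounds were later found for graphs with no $K_{2,t}$ minor by Bai, Liu and Song~\cite{BLS}, and for graphs with no $K_{s,t}$ minor by Esperet and Semaan~\cite{ES}, under the minimum degree conditions $\delta\ge2$ and $\delta\ge s$, respectively.

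This paper concerns complete minors. For $t\ge5$, let $\mc G_t$ be the class of connected, locally finite, positively curved graphs with no $K_t$ minor and minimum degree at least $t-1$. Put $\Delta^*(t):=\sup\{\Delta(G)\mid G\in\mc G_t\}$.

\begin{thm}[Song~\cite{Song}]\label{thm:Song}
We have $\Delta^*(t)=O(t^5\log^{3/2}t)$. Every $G\in\mc G_t$ is finite, with $|V(G)|<2t\Delta(G)^6=O(t^{31}\log^9t)$.
\end{thm}

Song also showed that minimum degree $t-2$ gives no bound at all, and asked whether $\Delta^*(t)=O(t)$. The best previous upper bound known to us is due to Lu, who also obtained the degree bound $O(t^7)$ when $K_t$ is excluded only as a topological minor.

\begin{thm}[Lu~\cite{Lu}]\label{thm:Lu}
We have $\Delta^*(t)=O(t^3\log^{3/2}t)$, and every $G\in\mc G_t$ has $O(t^{19}\log^9t)$ vertices.
\end{thm}

Esperet and Semaan~\cite{ES} remarked that eigenvalue estimates for minor-free graphs give order bounds that are cubic in the maximum degree. Combined with Theorem~\ref{thm:Lu} and the minimum degree condition, their remark gives $|V(G)|\le t^{10+o(1)}$ for $G\in\mc G_t$.

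\subsection*{Main results}

The graph obtained from $K_{t+1}$ by removing a matching of size three belongs to $\mc G_t$, as noted in~\cite{Song}. We show that about $t^2/6$ copies of it can be glued along a clique without losing positive curvature. This answers Song's question in the negative.

\begin{prop}\label{prop:lower}
For every $t\ge9$, we have $\Delta^*(t)\ge (t-1)^2/2-3$.
\end{prop}

Our main theorem says that this construction is asymptotically optimal. It also improves the bound on the order.

\begin{thm}\label{thm:main}
As $t\to\infty$,
\[
\Delta^*(t)=\Bigl(\frac12+o(1)\Bigr)t^2 .
\]
Moreover, every $G\in\mc G_t$ satisfies $|V(G)|=O(\Delta(G)^2\,t^2\log^5t)=O(t^6\log^5t)$.
\end{thm}

The degree bound extends to disconnected graphs, since it applies to each component.

\subsection*{Outline of the proof}

Suppose that a vertex $x$ has maximum degree $D\ge(1/2+\eps)t^2$. As in~\cite{Song,Lu}, we set aside a small set $U$ of vertices with many neighbors in $N(x)$. Curvature forces the remaining neighbors of each $y\in N(x)$ to reach a proportional share of $N(x)$. Three tools let us exploit this when $D$ is only quadratic in $t$.

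First, at most $t^{1/2+o(1)}|U|$ vertices outside $U$ have $t-1$ neighbors in $U$ (Lemma~\ref{lem:exact}). Second, suppose that the vertices of a set $Y$ each have at least $t-k$ neighbors in $U$. After a small adjustment of $U$ and $Y$, shallow minors of $G-U$ centered in $Y$ have density at most $k\log^3t$ (Lemma~\ref{lem:apex}). Third, if many vertices of $Y$ have nearly $k$ neighbors outside $U$, then the expansion supplied by curvature produces a shallow minor of density much larger than $k$ (Lemma~\ref{lem:gain}).

Alternating the last two tools reduces $k$ from about $t$ to about $t^{1/4}$. We deduce that almost every neighbor of $x$ has degree exactly $t-1$ and is a leaf of its own component of $G-U$. The curvature of the edges in and around these components then gives a contradiction.

Section~\ref{sec:prelim} contains background, the proof of Proposition~\ref{prop:lower}, and the bound on the order in terms of the maximum degree. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} lists some remaining questions.

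\section{Preliminaries}\label{sec:prelim}

From now on graphs are simple and finite, which is no restriction by Theorem~\ref{thm:Song}. For $S\subseteq V(G)$, the set $N(S)$ consists of the vertices outside $S$ that have a neighbor in $S$, and $N[S]:=S\cup N(S)$. A vertex set is \emph{connected} if it induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. The \emph{density} of a nonempty graph $F$ is $e(F)/|V(F)|$.

Let $c(t)$ be the least number such that density at least $c(t)$ forces a $K_t$ minor. Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason} proved that $c(t)=\Theta(t\sqrt{\log t})$. We abbreviate $c(t)$ to $c$. We also need a bipartite version.

\begin{thm}[Norin and Postle~{\cite[Theorem 3.2]{NP}}]\label{thm:NP}
There is a constant $C$ such that, for $t\ge3$, every bipartite graph with parts $P,Q$ and no $K_t$ minor has at most
$Ct\sqrt{\log t}\sqrt{|P||Q|}+(t-2)(|P|+|Q|)$ edges.
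\end{thm}

\subsection{Lin--Lu--Yau curvature}\label{sec:curv}

Let $m_v^\alpha$ be the distribution of one step of the walk that stays at $v$ with probability $\alpha$ and otherwise moves to a uniformly random neighbor. Let $W_1$ be the transportation distance for the graph metric. The curvature of an edge $xy$ is
\[
\kappa(x,y):=\lim_{\alpha\to1}\frac{1-W_1(m_x^\alpha,m_y^\alpha)}{1-\alpha}.
\]
For $f\colon V(G)\to\mathbb R$, write $\Delta f(v):=d(v)^{-1}\sum_{u\in N(v)}(f(u)-f(v))$.

\begin{thm}[M\"unch and Wojciechowski~\cite{MW}]\label{thm:MW}
For an edge $xy$, the curvature $\kappa(x,y)$ is the infimum of $\Delta f(x)-\Delta f(y)$ over all $1$-Lipschitz functions $f$ with $f(x)=0$ and $f(y)=1$.
\end{thm}

Since $f=\int_0^1\lfloor f+s\rfloor\,ds$, it suffices to consider integer-valued $f$. Hence the infimum is attained, and, as in~\cite{LuWang},
\begin{equation}\label{eq:integral}
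\kappa(x,y)>0\quad\text{implies}\quad\kappa(x,y)\ge\frac1{d(x)d(y)}.
\end{equation}
The following is a form of an inequality of Lu and Wang~\cite[Lemma~1]{LuWang}.

\begin{lem}\label{lem:LW}
Let $xy$ be an edge with $\kappa(x,y)>0$, let $S\subseteq N(y)\setminus\{x\}$, and let $T:=S\cup\{y\}$. Then
\[
\frac{|S|}{d(y)}\,d(x)<|N(x)\cap T|+|N(x)\cap N[T]|.
\]
\end{lem}

\begin{proof}
Let $f$ be $1$ on $T$, $0$ on $N(T)$, and $-1$ elsewhere. Then $\Delta f(y)=|S|/d(y)-1$ and $\Delta f(x)=(|N(x)\cap T|+|N(x)\cap N[T]|)/d(x)-1$. Apply Theorem~\ref{thm:MW}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $m\ge1$ be the largest integer with $t-3+3m<(t-1)^2/2$. Take a clique $U$ of size $t-2$ with three distinguished vertices $u_1,u_2,u_3$. Add $m$ disjoint triangles, and join the $i$th vertex of each triangle to $U\setminus\{u_i\}$. The resulting graph $G$ has minimum degree $t-1$ and maximum degree $t-3+3m\ge(t-1)^2/2-3$.

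Each triangle together with $U$ induces $K_{t+1}$ minus three disjoint edges. One deletion or contraction eliminates at most two of the three non-edges, so this graph has no $K_t$ minor. Neither does $G$, which is a clique-sum of such graphs.

Let $xy$ be an edge, and let $f$ be integer-valued and $1$-Lipschitz with $f(x)=0$ and $f(y)=1$. Writing $a_v$ for the average of $f$ on $N(v)$, we must show that $1+a_x>a_y$. The vertices of $U\setminus\{u_1,u_2,u_3\}$ are adjacent to all others, so $\max f-\min f\le2$. Thus $|a_x-a_y|\le2(1-q/d)$, where $q:=|N(x)\cap N(y)|$ and $d:=\max\{d(x),d(y)\}$. For an edge inside a triangle or inside $U$, the pair $(q,d)$ is one of
\[
(t-3,\,t-1),\quad(t-4+3m,\,t-3+3m),\quad(t-4+2m,\,t-3+3m),\quad(t-4+m,\,t-3+2m).
\]
In each case $q>d/2$, which suffices.

As $\kappa$ is symmetric, we may now assume that $x\in U$ and $y\notin U$. At most one neighbor of $y$ lies outside $N[x]$, and $f(x)=0$, so $a_y\le1$. We are therefore done if $f\ge0$ on $N(x)$. Otherwise $f$ takes the value $-1$. Then $f\le1$ everywhere and $f=0$ on $U\setminus\{u_1,u_2,u_3\}$, so $a_y\le4/(t-1)\le1/2$.

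Note that $1+a_x$ is the average of the nonnegative numbers $1+f(v)$ with $v\in N(x)$. If $f(u_i)=1$ for some $i$, then $f\ge0$ on $N(x)\cap N(u_i)$. This is more than half of $N(x)$, so $1+a_x>1/2\ge a_y$. If there is no such $i$, then $a_y\le2/(t-1)$. We have $f(y)=1$, and $f\ge0$ on the at least $t-3$ common neighbors of $x$ and $y$. Hence $1+a_x\ge(t-1)/d(x)>2/(t-1)\ge a_y$.
\end{proof}

\subsection{The spectral gap and the order}\label{sec:gap}

Let $\lambda_2(G)$ and $\mu_2(G)$ be the second smallest eigenvalues of the Laplacian and the normalized Laplacian of $G$. They satisfy $\lambda_2(G)\ge\delta(G)\mu_2(G)$; see~\cite[Section~2.2]{Song}. Following~\cite{BLS,ES,Song}, we bound the order by comparing upper and lower estimates for them.

\begin{thm}[Spalding-Jamieson~\cite{SJ}]\label{thm:SJ}
If $t\ge5$ and $G$ has $n\ge2$ vertices and no $K_t$ minor, then $\lambda_2(G)=O\bigl(\Delta(G)(t\log t\log\log t)^2/n\bigr)$.
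\end{thm}

(In~\cite{SJ} the bound $O((t\log t\log\log t)^2/n)$ is stated for a parameter $\gamma^{(1)}(G)$, which satisfies $\lambda_2(G)\le\Delta(G)\gamma^{(1)}(G)$.) The lower estimate for $\mu_2(G)$ used in earlier work has order $\Delta(G)^{-2}$. We improve it by observing that a random walk soon visits a vertex of small degree, where~\eqref{eq:integral} is stronger.

\begin{lem}\label{lem:gap}
If $G\in\mc G_t$ has $n$ vertices and maximum degree $D$, then $\mu_2(G)=\Omega\bigl(1/(cD\log^2n)\bigr)$.
\end{lem}

\begin{proof}
Consider the lazy walk with steps $m_v:=m_v^{1/2}$, and let $B:=\{v\mid d(v)>32c\}$. We bound the chance of staying in $B$ by an orientation argument (compare~\cite{Hayes}). Since $G$ is $2c$-degenerate, it has an orientation with outdegrees at most $2c$. Let $f$ be supported on $B$. Summing $2f(u)f(v)\le4f(u)^2+f(v)^2/4$ over the arcs $(u,v)$ gives
\[
2\sum_{uv\in E(G)}f(u)f(v)\le\sum_v\Bigl(8c+\frac{d(v)}4\Bigr)f(v)^2\le\frac12\sum_vd(v)f(v)^2.
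\]
So the lazy transition operator restricted to $B$, which is positive semidefinite, has norm at most $3/4$ in the degree-weighted $\ell^2$ space. From any start, the walk therefore lies in $B$ at all the times $0,\dots,T-1$ with probability at most $n(3/4)^{T-1}$. Choose $T=O(\log n)$ so that this is at most $1/(12T)$.

Every edge $uv$ satisfies $W_1(m_u,m_v)=1-\kappa(u,v)/2$, by~\cite{BCLMP}. Using~\eqref{eq:integral} and the triangle inequality along a shortest path, we get
\[
W_1(m_u,m_v)\le d(u,v)-\frac1{2d(u)D}\qquad\text{for all }u\ne v.
\]
Start walks $(X_s)$ and $(X_s')$ at adjacent vertices and couple each step optimally, so that they stay together once they meet. Let $\rho:=d(X_T,X_T')\le3T$. Let $E$ be the event that $X_s\notin B$ and $X_s\ne X'_s$ for some $s<T$. Then $\EE\rho\le1-\PP(E)/(64cD)$. If $\EE\rho>1/2$, then $\PP(\rho>0)\ge1/(6T)$, and so $\PP(E)\ge1/(12T)$. Thus $\EE\rho\le1-1/(768cDT)$ in all cases.

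Take an eigenfunction of the lazy walk with eigenvalue $1-\mu_2(G)/2$, and start from an edge across which it changes the most. This gives $(1-\mu_2(G)/2)^T\le1-1/(768cDT)$, whence $\mu_2(G)\ge1/(384cDT^2)$.
\end{proof}

\begin{cor}\label{cor:order}
Every $G\in\mc G_t$ satisfies $|V(G)|=O(\Delta(G)^2\,t^2\log^5t)$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:Song} gives $\log|V(G)|=O(\log t)$. By Lemma~\ref{lem:gap}, $\lambda_2(G)\ge(t-1)\mu_2(G)=\Omega\bigl(1/(\Delta(G)\log^{5/2}t)\bigr)$. Now use Theorem~\ref{thm:SJ}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $t$ is sufficiently large. In particular, graphs in $\mc G_t$ have at most $t^{32}$ vertices, by Theorem~\ref{thm:Song}. We write $a\lesssim b$, or $b\gtrsim a$, if $a\le b\log^Ct$ for a constant $C$. All asymptotic notation is uniform in the graphs and sets involved.

\subsection{Vertices with many neighbors in a small set}

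Lu~\cite{Lu} used Hall's theorem to bound a set like $Y$ below by $c|U|$. We combine Hall's theorem with contractions that shrink $U$, which replaces $c$ by $3\sqrt c$.

\begin{lem}\label{lem:exact}
Let $G$ have no $K_t$ minor, and let $U,Y\subseteq V(G)$ be disjoint. Suppose that each $y\in Y$ has a set $Q_y\subseteq N(y)\setminus Y$ of size $t-1$ such that every nonadjacent pair in $Q_y$ is contained in $U$. Then $|Y|\le3\sqrt c\,|U|$.
\end{lem}

\begin{proof}
We empty $Y$ in two phases, passing to minors of $G$ as we go. In the first phase, whenever some $u\in Q_y$ has more than $\sqrt c$ non-neighbors in $Q_y\setminus\{u\}$, contract $y$ into $u$ and remove $y$ from $Y$. Each step adds more than $\sqrt c$ edges inside $U$, so there are at most $\sqrt c\,|U|$ steps. Afterwards, the nonadjacent pairs in each $Q_y$ form a graph of maximum degree at most $\sqrt c$.

For a step of the second phase, pick $y_0\in Y$ and let $M$ be the set of nonadjacent pairs in $Q_{y_0}$. Say that $y$ \emph{serves} a pair if $Q_y$ contains it. For $M'\subseteq M$, let $\Gamma(M')$ be the set of vertices in $Y\setminus\{y_0\}$ that serve some pair of $M'$. The pairs of $M$ cannot be served by distinct vertices of $Y\setminus\{y_0\}$, since contracting those vertices would make $Q_{y_0}\cup\{y_0\}$ a clique. By Hall's theorem there is a minimal $M'\subseteq M$ with $|\Gamma(M')|<|M'|$. By minimality, all but one of the pairs of $M'$ can be served by distinct vertices of $\Gamma(M')$, and $y_0$ serves the last one.

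Choose greedily a matching $M''\subseteq M'$ with $|M''|\ge|M'|/(2\sqrt c)$. Contract each pair of $M''$, together with the vertex chosen to serve it, to a single vertex of $U$. Remove $\Gamma(M')\cup\{y_0\}$ from $Y$. No remaining $Q_y$ contains a pair of $M''$, so the hypothesis and the outcome of the first phase persist. This step decreases $|U|$ by $|M''|$ and $|Y|$ by at most $|M'|\le2\sqrt c\,|M''|$. Hence the second phase removes at most $2\sqrt c\,|U|$ vertices from $Y$ in total.
\end{proof}

\begin{cor}\label{cor:exact}
Let $G$ have no $K_t$ minor, and let $U\subseteq V(G)$.
\begin{enumerate}[(i)]
\item A family of disjoint connected sets in $G-U$, each with at least $t-1$ neighbors in $U$, has at most $3\sqrt c\,|U|$ members.
\item Let $Y$ be a set of vertices that have degree one in $G-U$ and have $t-2$ neighbors in $U$. At most $9\sqrt c\,|U|$ vertices of $Y$ share their component of $G-U$ with another vertex of $Y$.
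\end{enumerate}
\end{cor}

\begin{proof}
For (i), contract the sets and apply Lemma~\ref{lem:exact}.

For (ii), let $C$ be the vertex set of a component of $G-U$ with $m:=|C\cap Y|\ge2$. For any proper subset $Y_C$ of $C\cap Y$, the set $C\setminus Y_C$ is connected and adjacent to every vertex of $Y_C$. Suppose that some $u\in U$ has at least one and at most $m/2$ neighbors in $C\cap Y$. Then let $Y_C:=(C\cap Y)\setminus N(u)$ and contract $C\setminus Y_C$ into $u$. Each vertex of $Y_C$ now has $t-1$ neighbors in $U$. If there is no such $u$, let $Y_C$ consist of any $\lfloor m/2\rfloor$ vertices of $C\cap Y$, and contract $C\setminus Y_C$ to one vertex. That vertex is adjacent to all of $N(Y_C)\cap U$.

In both cases $|Y_C|\ge m/3$. After doing this for every such $C$, apply Lemma~\ref{lem:exact} to $\bigcup_CY_C$ with $Q_y:=N(y)$.
\end{proof}

We next need a rooted version of the density of shallow minors~\cite{PRS}. A \emph{cell} in $G$ is a vertex set $X$ with a specified \emph{center}, such that every vertex of $X$ is within distance four of the center in $G[X]$. Let $Y\subseteq V(G)$. The \emph{$Y$-graph} of a nonempty family of disjoint cells has the cells as its vertices. Two cells are joined in it if they are adjacent in $G$ and at least one of them has its center in $Y$. Let $\nabla(G,Y)$ be the maximum of $1$ and the densities of all $Y$-graphs. If $G$ has no $K_t$ minor, then $\nabla(G,Y)\le c$.

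The following proof turns pairs with many common neighbors into edges of a minor, a device used in~\cite{NP,NPS,Song}. The other relevant pairs are first eliminated by merging them.

\begin{lem}\label{lem:apex}
Let $G$ have at most $t^{32}$ vertices and no $K_t$ minor, and let $k\ge1$ be an integer. Let $U,Y\subseteq V(G)$ be disjoint sets such that each vertex of $Y$ has at least $t-k$ neighbors in $U$. Then there are $U'\supseteq U$ and $Y'\subseteq Y\setminus U'$ with
\[
|U'|\lesssim|U|,\qquad|Y\setminus Y'|\lesssim t|U|/k,\qquad\nabla(G-U',Y')\le k\log^3t.
\]
\end{lem}

\begin{proof}
If $6k\ge t$, then $c\le k\log^3t$, and we take $U':=U$ and $Y':=Y$. Assume that $6k<t$, and let $L:=\lceil\log^2t\rceil$. Each $y\in Y$ \emph{marks} exactly $t-k$ of its neighbors in $U$.

We maintain a family of disjoint connected sets, called \emph{blocks}, starting with the singletons of $U$. Two blocks are \emph{close} if at least $tL$ vertices of $Y$ lie outside all blocks and mark a vertex in each of the two. Suppose that two blocks are not close, but are joined by a path with at most $L$ interior vertices, all outside the blocks. Then merge the two blocks and the path into one block. Repeat this as long as possible, and let $U'$ be the union of the final blocks. There are at most $|U|$ merges, so $|U'\setminus U|\le L|U|$.

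Let $\beta(y)$ be the number of blocks in which $y$ marks a vertex. A merge lowers $\beta(y)$ by at most one, and does so for fewer than $tL$ vertices $y\in Y\setminus U'$. Let $Y'$ be the set of $y\in Y\setminus U'$ that have $\beta(y)\ge t-2k$ at the end. Then $|Y\setminus Y'|\le L|U|+tL|U|/k$.

Suppose that some $Y'$-graph $F$ in $G-U'$ has density greater than $k\log^3t$. For each edge of $F$, fix a path between the two centers, made of a path of length at most four in each cell and one further edge. \emph{Reserve} each $y\in Y\setminus U'$ independently with probability $1/20$. Attach each reserved $y$ to the block of a uniformly random vertex marked by $y$. Two close blocks, so enlarged, fail to be adjacent with probability at most $(1-1/(20t))^{tL}\le e^{-L/20}$. Hence with probability $1-o(1)$ all close pairs become adjacent.

An edge of $F$ \emph{survives} if its path has no reserved vertex. The path has at most ten vertices, so this has probability at least $1/2$. Thus at least a quarter of the edges survive with probability at least $1/3$. Fix an outcome in which this happens and all close pairs become adjacent. Trim each cell to its intersection with the paths of the surviving edges.

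The surviving edges contain a subgraph $F_1$ of minimum degree at least $\frac14k\log^3t$. Let $B_r$ be the ball of radius $r$ about a fixed vertex of $F_1$. Some $r\le32\log_2t$ satisfies $|B_{r+1}|\le2|B_r|$. Then $F_2:=F_1[B_{r+1}]$ has density at least $\frac1{16}k\log^3t\ge c(kL+1)$, so it has a $K_{kL+1}$ minor. By the definition of a $Y'$-graph, at most one branch set of this minor has no cell centered in $Y'$. Let $W$ be the union of the trimmed cells in $F_2$. We obtain disjoint, connected, pairwise adjacent sets $X_1,\dots,X_{kL}\subseteq W$, each meeting $Y'$. They are disjoint from the enlarged blocks.

Let $\mc Q$ be the family of blocks that were adjacent to $W$ before enlargement. Any two vertices of $W$ are joined in $G[W]$ by a path with at most $18(r+1)+9\le L$ vertices. Since merging has stopped, the blocks of $\mc Q$ are pairwise close. Their enlargements are pairwise adjacent, so $|\mc Q|<t$. Each $X_i$ is adjacent to at least $t-2k$ blocks of $\mc Q$, and hence misses fewer than $2k$. Consequently, at least $t-6k$ blocks of $\mc Q$ are each adjacent to at least half of the sets $X_i$.

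Color the sets $X_i$ independently and uniformly with $6k$ colors. One of these blocks misses a given color with probability at most $e^{-L/12}<t^{-2}$. So for some coloring each of these blocks is adjacent to every color class. The $6k$ color classes and $t-6k$ enlarged blocks form a $K_t$ minor, a contradiction.
\end{proof}

\subsection{Dense minors from expansion}

Random branch sets are a familiar way to find minors in expanding graphs; see~\cite{KN,KS}. We need a version that assumes only local expansion and controls the centers.

\begin{lem}\label{lem:random}
Let $Y\subseteq V(G)$, and let $\Omega$ be a finite probability space in which each $\omega$ determines a cell $X_\omega$ with center $y_\omega\in Y$. Let $\to$ be a relation on $\Omega$ such that $X_\omega$ and $X_{\omega'}$ intersect or are adjacent whenever $\omega\to\omega'$. Suppose that $p,\theta>0$ satisfy:
\begin{enumerate}[(a)]
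\item $\PP(v\in X_\omega)\le p$ for every vertex $v$;
\item $\PP(\omega_0\to\omega\mid y_\omega=y)\le\theta$ and $\PP(\omega\to\omega_0\mid y_\omega=y)\le\theta$ for every $\omega_0\in\Omega$ and every center $y$ of positive probability.
\end{enumerate}
Let $\tau:=\PP(\omega\to\omega')$ for independent $\omega,\omega'$. Then $\tau\le641\,p\sqrt\theta\;\nabla(G,Y)$.
\end{lem}

\begin{proof}
We may assume that $\theta\le1$. Let $\ell:=\max\{1,\lfloor1/(2\sqrt\theta)\rfloor\}$ and $m:=\lfloor1/(40\ell p)\rfloor+2$. Independently for each $i\in[m]$, draw $y_i$ with the distribution of $y_\omega$. Then draw $\omega_{i1},\dots,\omega_{i\ell}$ independently from $\Omega$, conditioned on having center $y_i$. Let $T_i:=\bigcup_aX_{\omega_{ia}}$.

We grow disjoint sets $Z_i\subseteq T_i$. Start with $Z_i:=\{y_i\}$, or with $Z_i:=\emptyset$ if $y_i=y_h$ for some $h<i$. In each of four rounds, and for each $i$ in turn, add to $Z_i$ all unclaimed vertices of $T_i$ that have a neighbor in $Z_i$. The nonempty sets $Z_i$ are disjoint cells centered in $Y$.

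Fix $i<j$ and $a,a'\in[\ell]$. With probability at least $\tau-p\theta$, we have $\omega_{ia}\to\omega_{ja'}$ and $y_i\ne y_j$. Condition on such values of $\omega_{ia}$ and $\omega_{ja'}$. In their cells, choose paths $P$ from $y_i$ and $P'$ from $y_j$, each of length at most four, whose last vertices are equal or adjacent. By (a), the probability that some $T_h$ with $h\ne i,j$ meets $P\cup P'$ is at most $10(m-2)\ell p\le1/4$. By (b), the probability that $\omega_{ib}\to\omega_{jb'}$ for some $(b,b')\ne(a,a')$ is at most $(\ell^2-1)\theta\le1/4$.

Suppose that neither happens. If $Z_i$ and $Z_j$ were not adjacent, induction on the rounds would give $V(P)\subseteq Z_i$ and $V(P')\subseteq Z_j$, which is impossible. We have found $\ell^2$ disjoint events, one for each $(a,a')$, that make $Z_i$ and $Z_j$ adjacent. Each has probability at least $(\tau-p\theta)/2$. Taking expectations,
\[
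\binom m2\ell^2\,\frac{\tau-p\theta}2\le m\,\nabla(G,Y).
\]
Since $m-1\ge1/(40\ell p)$ and $\ell\ge1/(4\sqrt\theta)$, we get $\tau-p\theta\le640\,p\sqrt\theta\,\nabla(G,Y)$. The lemma follows, as $\theta\le1\le\nabla(G,Y)$.
\end{proof}

The first application plays the role of the common-neighbor count in~\cite[Lemma~3.1]{Song}.

\begin{cor}\label{cor:pairs}
Let $A,Y\subseteq V(G)$ be nonempty, and let $k,b\ge1$ be integers. For each $y\in Y$, let $I_{y,1},\dots,I_{y,k}$ be disjoint $b$-element subsets of $A$. Let $S_{y,i}\subseteq N(y)$ contain a neighbor of every vertex of $I_{y,i}$. If no vertex lies in $S_{y,i}$ for more than $r$ pairs $(y,i)$, then
\[
\frac{b\sqrt k}{|A|}\le641\,\nabla(G,Y)\Bigl(\frac1{|Y|}+\frac1{kb}+\frac r{k|Y|}\Bigr).
\]
\end{cor}

\begin{proof}
Choose $\omega=(y,i,w)$ uniformly subject to $w\in I_{y,i}$, and let $X_\omega:=\{y,w\}\cup S_{y,i}$, with center $y$. Put $(y,i,w)\to(y',i',w')$ if $w'\in I_{y,i}$. Lemma~\ref{lem:random} applies with $\theta=1/k$ and with $p$ equal to the sum in parentheses. If $q_v:=\PP(w=v)$, then $\PP(v\in I_{y,i})=bq_v$. Hence $\tau=b\sum_{v\in A}q_v^2\ge b/|A|$.
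\end{proof}

A \emph{$(k,b)$-fan from $y$ to $A$} consists of $k$ distinct neighbors $z$ of $y$, called its \emph{parents}, together with pairwise disjoint $b$-element sets $I_{y,z}\subseteq N(z)\cap A$. These sets may contain $y$ or other parents.

\begin{lem}\label{lem:gain}
Let $Y\subseteq A\subseteq V(G)$, where $|A|\le D\le t^{32}$ and $|Y|\ge D/\log t>0$. Suppose that each $y\in Y$ has a $(k,b)$-fan to $A$, and that no vertex is a parent in more than $R$ of these fans. Then
\[
k^{3/2}\lesssim\nabla(G,Y)\,\max\bigl\{D/b^2,\ \sqrt{R/b}\,\bigr\}.
\]
\end{lem}

\begin{proof}
Write $\nabla:=\nabla(G,Y)$, and let $r(z)$ be the number of fans with parent $z$. Note that $kb\le D$. Suppose first that at least half of the fans have at least $k/2$ parents with $r(z)\le D/b$. Apply Corollary~\ref{cor:pairs} to $\lceil k/2\rceil$ such parents in each of these fans, taking single parents as the sets $S_{y,i}$. It gives $b\sqrt k/D\lesssim\nabla/(kb)$, that is, $k^{3/2}\lesssim\nabla D/b^2$.

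Otherwise, the numbers $r(z)$ exceeding $D/b$ have sum at least $k|Y|/4$. By dyadic pigeonholing there is $r$ with $D/b\le r\le R$ such that $Z:=\{z\mid r\le r(z)\le2r\}$ satisfies $\sum_{z\in Z}r(z)\gtrsim Dk$. Also $|Z|\le Dk/r$.

Consider the triples $(y,z,w)$ in which $z\in Z$ is a parent in the fan of $y$ and $w\in I_{y,z}$. Their number $M$ satisfies $M\gtrsim Dkb$. Whenever a vertex is the first entry of some but fewer than $M/(4D)$ remaining triples, delete those triples, and do the same for last entries. This ends with a set $\mc T$ of at least $M/2$ triples. Every vertex that occurs as a first entry, or as a last entry, does so in at least $M/(4D)\gtrsim kb$ triples of $\mc T$.

Choose $(y,z,w)$ uniformly from $\mc T$. Then choose $(y',z',w)$ uniformly among the triples of $\mc T$ ending in $w$. The second triple is also uniform in $\mc T$. Let $\omega$ be the walk $(y,z,w,z',y')$, and let $X_\omega$ be its vertex set, with center $y$. Put $\omega_1\to\omega_2$ if some triple of $\mc T$ begins with $(y_1',z_2')$. We estimate the parameters of Lemma~\ref{lem:random}.

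A vertex is the first, second and third entry of at most $kb$, $2rb$ and $D$ triples, respectively. As $kb\le D\le rb$, we can take $p=7rb/|\mc T|\lesssim r/(Dk)$.

Given the center $y$, each value of $w$ has probability $\lesssim1/(kb)$, because $y$ and $w$ determine $z$. Hence each value of the second triple has probability $\lesssim(kb)^{-2}$. For fixed $\omega_0$, the condition $\omega_0\to\omega$ confines $z'$ to at most $k$ values, and the condition $\omega\to\omega_0$ confines $y'$ to at most $2r$ values. Each confines the second triple to at most $2rkb$ values. So we can take $\theta\lesssim R/(kb)$.

Finally, let $n(z)$ be the number of triples of $\mc T$ with second entry $z$. These triples have at least $n(z)/b$ distinct first entries, each of which equals $y'$ with probability at least $1/(4D)$. By the Cauchy--Schwarz inequality,
\[
\tau\ge\sum_{z\in Z}\frac{n(z)}{|\mc T|}\cdot\frac{n(z)}{4bD}\ge\frac{|\mc T|}{4bD|Z|}\gtrsim\frac rD.
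\]
Lemma~\ref{lem:random} now gives $k\lesssim\nabla\sqrt{R/(kb)}$, as required.
\end{proof}

\subsection{The degree bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower} and Corollary~\ref{cor:order}, only the upper bound on $\Delta^*(t)$ remains. Fix $0<\eps<1/2$, and let $t$ be large in terms of $\eps$. Suppose that $G\in\mc G_t$ has maximum degree
\[
D\ge(1/2+\eps)t^2 .
\]
Let $x$ be a vertex of degree $D$, and let $A:=N(x)$. For $y\in A$ and $S\subseteq N(y)\setminus\{x\}$, Lemma~\ref{lem:LW} gives
\begin{equation}\label{eq:expand}
\bigl|\{w\in A\mid N(w)\cap S\ne\emptyset\}\bigr|>\frac{|S|}{d(y)}\,D-2|N(y)\cap A|-2 .
\end{equation}

\begin{claim}\label{cl:degree}
All but $o(D)$ vertices of $A$ have degree at most $t\log t$.
\end{claim}

\begin{proof}
Let $B$ be the set of vertices outside $A$ with more than $2c$ neighbors in $A$, so $x\in B$. The number $e$ of edges between $A$ and $B$ satisfies $e\le c(D+|B|)\le cD+e/2$. Hence $\sum_{y\in A}|N(y)\cap(A\cup B)|\le4cD$. So only $o(D)$ vertices of $A$ have more than $\frac12t\log t$ neighbors in $A\cup B$. Let $Y$ be the set of the other vertices of $A$ that have degree greater than $t\log t$, and suppose that $|Y|\ge D/\log t$.

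Let $b:=\lceil2c\rceil$ and $k:=\lfloor D/(3b)\rfloor$. For $y\in Y$, the set $S:=N(y)\setminus(A\cup B)$ has at least $d(y)/2$ elements. By~\eqref{eq:expand}, at least $D/3$ vertices of $A$ have a neighbor in $S$. Assign each of them to one such neighbor, and list them so that vertices with the same assignment are consecutive. Cut $k$ consecutive intervals $I_{y,1},\dots,I_{y,k}$ of length $b$ from this list. Let $S_{y,i}$ consist of the vertices to which the members of $I_{y,i}$ are assigned.

A vertex outside $A\cup B$ has at most $b$ neighbors in $A$. It therefore lies in at most two sets $S_{y,i}$ for each $y$, and in at most $2b$ sets altogether. Since $\nabla(G,Y)\le c\le b$, Corollary~\ref{cor:pairs} gives $\sqrt k\lesssim1+b^2/D\lesssim1$. But $k\gtrsim t$, a contradiction.
\end{proof}

\begin{claim}\label{cl:iterate}
For $0\le i\le15$, let $k_i:=t^{1-i/20}\log t$. There are sets $U_i\ni x$ and $Y_i\subseteq A\setminus U_i$ with
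\[
|U_i|\lesssim Dt^{-4/5},\qquad|A\setminus Y_i|=o(D),\qquad\nabla(G-U_i,Y_i)\lesssim k_i,
\]
such that every vertex of $Y_i$ has degree at most $t\log t$ and has at most $k_i$ neighbors outside $U_i$.
\end{claim}

\begin{proof}
For $i=0$, take $U_0:=\{x\}$ and use Claim~\ref{cl:degree}. Suppose that $U_i$ and $Y_i$ have been found, where $i<15$. Let $R:=k_it^{4/5}$. Form $U$ by adding to $U_i$ every vertex with more than $R$ neighbors in $Y_i$. This adds at most $Dk_i/R=Dt^{-4/5}$ vertices. Let $Y^*$ be the set of vertices of $Y_i\setminus U$ with more than $k_{i+1}$ neighbors outside $U$.

Put $k:=\lfloor k_{i+1}/2\rfloor$ and $b:=\lfloor D/(3t\log t)\rfloor$. Since $kb\gtrsim Dt^{-3/4}$, we have $|U|+2t\log t+2\le kb$. For each $y\in Y^*$ we build greedily a $(k,b)$-fan from $y$ to $A\setminus U$ in $G-U$. While fewer than $k$ parents have been chosen, the set $S$ of unchosen neighbors of $y$ outside $U$ has size at least $k$. By~\eqref{eq:expand}, more than $3b|S|-2kb\ge b|S|$ vertices of $A\setminus U$ have a neighbor in $S$ and lie in none of the sets $I_{y,z}$ chosen so far. Some vertex of $S$ is adjacent to $b$ of them, and it becomes the next parent.

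Suppose that $|Y^*|\ge D/\log t$. We have $D/b^2\lesssim1\le k_it^{-1/5}$ and $R/b\lesssim k_it^{-1/5}$. So Lemma~\ref{lem:gain}, applied in $G-U_i$, gives $k^3\lesssim k_i^3t^{-1/5}$. This contradicts $k^3\gtrsim k_i^3t^{-3/20}$. Hence $|Y^*|=o(D)$.

Every vertex of $Y_i\setminus(U\cup Y^*)$ has at least $t-1-k_{i+1}$ neighbors in $U$. Apply Lemma~\ref{lem:apex} to $U$ and this set, with parameter $\lceil k_{i+1}\rceil+1$, and call the resulting sets $U_{i+1}$ and $Y_{i+1}$. The number of vertices lost in this application is $\lesssim t|U|/k_{i+1}\lesssim Dt^{-1/20}$. This completes the induction step. There are only fifteen steps, so the implied constants stay bounded.
\end{proof}

\begin{claim}\label{cl:structure}
There are sets $U\ni x$ and $Y\subseteq A\setminus U$ with $|U|\lesssim Dt^{-3/4}$ and $|A\setminus Y|=o(D)$ such that, for each $y\in Y$, the vertex set $C_y$ of its component in $G-U$ satisfies
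\[
C_y\cap A=\{y\},\qquad N(C_y)=N(y)\cap U,\qquad|N(C_y)|=t-2,\qquad|N(y)\cap C_y|=1 .
\]
\end{claim}

\begin{proof}
Let $Y'$ be the set of vertices of $Y_{15}$ with at most $t-2$ neighbors in $U_{15}$. By Corollary~\ref{cor:exact}(i), $|A\setminus Y'|=o(D)$. Each vertex of $Y'$ has degree at most $t+k_{15}=(1+o(1))t$.

Take a maximal family of disjoint three-element sets $T=\{y,z,z'\}$ with $y\in Y'$ and $z,z'\in N(y)\setminus U_{15}$. By Lemma~\ref{lem:LW}, each of them satisfies
\[
|A\cap N[T]|>2D/d(y)-3\ge(1+2\eps-o(1))t .
\]
So $T$ has at least $(1+\eps)t$ neighbors in $U_{15}$, or at least $\eps t/2$ neighbors in $A\setminus U_{15}$. Let $m_1$ and $m_2$ count the sets of these two kinds.

Contracting the sets of the first kind and applying Theorem~\ref{thm:NP} gives $\eps m_1\le C\sqrt{m_1|U_{15}|\log t}+|U_{15}|$. Thus $m_1\lesssim|U_{15}|$. Regard each set of the second kind as a cell centered at its vertex $y$, and each other vertex of $A\setminus U_{15}$ as a one-vertex cell. There are at most $D$ cells, and each set of the second kind is adjacent to at least $\eps t/6$ others. Hence $\eps tm_2/12\le D\,\nabla(G-U_{15},Y_{15})$, which gives $m_2\lesssim Dt^{-3/4}$.

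Let $U$ be the union of $U_{15}$ and all the sets $T$. Then $|U|\lesssim Dt^{-3/4}$, so $\sqrt c\,|U|=o(D)$. By maximality, each vertex of $Y'\setminus U$ has at most one neighbor outside $U$. By Corollary~\ref{cor:exact}(i) and $\delta(G)\ge t-1$, all but $o(D)$ of these vertices have exactly $t-2$ neighbors in $U$ and exactly one outside. By Corollary~\ref{cor:exact}(ii), after discarding $o(D)$ more, they lie in distinct components of $G-U$. Only $o(D)$ other vertices of $A$ exist, so only $o(D)$ of these components contain a second vertex of $A$. By Corollary~\ref{cor:exact}(i), only $o(D)$ of them have more than $t-2$ neighbors in $U$. Discarding the vertices in these exceptional components leaves $Y$.
\end{proof}

Fix these sets $U$ and $Y$. For $y\in Y$, let $z_y$ be the neighbor of $y$ in $C_y$. Then $z_y\notin A$ and $N(y)\cap A\subseteq U$. Lemma~\ref{lem:LW} for the edge $xy$ and $S=\{z_y\}$ gives $D/(t-1)<|N(y)\cap A|+2\le t$. Therefore
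\begin{equation}\label{eq:common}
D<t^2,\qquad|U|\lesssim t^{5/4},\qquad|N(y)\cap A|>(1/2+\eps)t-2\quad\text{for all }y\in Y.
\end{equation}
For $u\in U$ let $Y_u:=N(u)\cap Y$, and let $H:=\{u\in U\cap A\mid|Y_u|\ge t^{3/2}\}$.

\begin{claim}\label{cl:half}
Every $u\in H$ satisfies $|Y_u|\ge(1/2-o(1))D$. In particular, $d(u)\ge t^2/4$ for $u\in H$, and $|H|\le3t$.
\end{claim}

\begin{proof}
Let $f$ be $-1$ on the sets $C_y$ with $y\in Y\setminus Y_u$, $0$ on $U\setminus\{u\}$, and $1$ elsewhere. None of these sets $C_y$ is adjacent to $u$, so $f$ is $1$-Lipschitz. By Theorem~\ref{thm:MW},
\[
0<\kappa(x,u)\le\Delta f(x)-\Delta f(u)\le1-\frac{2|Y\setminus Y_u|}D+\frac{|U|}{t^{3/2}} .
\]
The last term is $o(1)$ by~\eqref{eq:common}, which gives the bound on $|Y_u|$. The bound on $|H|$ follows from $\sum_{u\in U}|Y_u|\le tD$.
\end{proof}

For $y\in Y$, let $H_y$ be the set of vertices of $H\cap N(y)$ with at most $\sqrt t$ neighbors in $C_y$. Call a pair $(u,y)$ \emph{bad} if $y\in Y$ and $u\in(N(y)\cap A)\setminus H_y$. All degrees are at most $D$ and the sets $C_y$ are disjoint, so the number of bad pairs is at most
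\begin{equation}\label{eq:bad}
t^{3/2}|U|+|H|D/\sqrt t=o(tD).
\end{equation}

Suppose that $u\in H_y$ is adjacent to $v\in C_y$, and let $s:=|N(v)\cap C_y|$. Then $d(v)\le t-2+s$. Lemma~\ref{lem:LW} for the edge $uv$ and $S=N(v)\cap C_y$ gives
\begin{equation}\label{eq:inside}
\frac s{t-2+s}\,d(u)<2|N(u)\cap C_y|+|N(C_y)|\le t+2\sqrt t .
\end{equation}

\begin{claim}\label{cl:z}
For all but $o(D)$ vertices $y\in Y$, we have $|H_y|\ge(1+\eps)t/2$, and $z_y$ is adjacent to all but at most three vertices of $H_y$.
\end{claim}

\begin{proof}
By~\eqref{eq:common} and~\eqref{eq:bad}, all but $o(D)$ vertices $y\in Y$ satisfy $|H_y|\ge(1+\eps)t/2$. We consider only these. Let $W_y$ be the set of vertices of $C_y$ with a neighbor in $H_y$, so $y\in W_y$. Since $d(u)\ge t^2/4$ for $u\in H$, inequality~\eqref{eq:inside} shows that each $v\in W_y$ has at most four neighbors in $C_y$. As $d(v)\ge t-1$ and $|N(C_y)|=t-2$, the vertex $v$ misses at most three vertices of $H_y$. In particular, it has at least $t/2$ neighbors in $H$. The degrees in $H$ sum to at most $3tD$, so $\sum_y|W_y|\le6D$. Discarding $o(D)$ more vertices $y$, we may assume that $|W_y|\le\sqrt t$.

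It remains to show that $z_y\in W_y$. Suppose not. Let $f$ be $-1$ on $H_y$, $1$ on $C_y\setminus W_y$, and $0$ elsewhere. This function is $1$-Lipschitz, with $f(y)=0$ and $f(z_y)=1$. No neighbor of $z_y$ has value $-1$, and those of value $0$ lie in $W_y\cup(N(C_y)\setminus H_y)$. Since $d(z_y)\ge t-1=d(y)$,
\[
\kappa(y,z_y)\le\frac{1-|H_y|}{t-1}+\frac{\sqrt t+t-2-|H_y|}{t-1}\le\frac{\sqrt t-\eps t}{t-1}<0,
\]
a contradiction.
\end{proof}

Among the pairs $(u,y)$ with $u\in H$ and $y\in Y_u$, call those with $u\in H_y\cap N(z_y)$ \emph{good}. By~\eqref{eq:bad} and Claim~\ref{cl:z}, only $o(tD)$ of these pairs are not good. Claim~\ref{cl:z} also gives $|H|\ge t/2$. So some $u\in H$ lies in only $o(D)$ pairs that are not good. Each good pair $(u,y)$ provides two neighbors of $u$ in $C_y$, namely $y$ and $z_y$. By Claim~\ref{cl:half},
\[
d(u)\ge2|Y_u|-o(D)\ge(1-o(1))D .
\]
Choose $y$ with $(u,y)$ good. The vertex $z_y$ is not adjacent to $x\in N(C_y)$. It therefore has at most $t-3$ neighbors in $U$, and at least two in $C_y$. Now~\eqref{eq:inside} with $v=z_y$ gives $2d(u)/t<t+2\sqrt t$. Thus $D\le(1/2+o(1))t^2$, contrary to our assumption.
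\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our proof of the degree bound requires $t$ to be very large. It gives no new information for small $t$, and in particular does not address Song's question~\cite{Song} whether $\Delta^*(5)\le17$. For large $t$, the next step is the second-order term.

\begin{prob}
Is $\Delta^*(t)=t^2/2+O(t)$?
\end{prob}

We do not know how close our bound on the order is to the truth. By Proposition~\ref{prop:lower} and Theorem~\ref{thm:main}, the largest order of a graph in $\mc G_t$ lies between $(1/2-o(1))t^2$ and $O(t^6\log^5t)$.

\begin{prob}
Determine the growth rate of $\max\{|V(G)|\mid G\in\mc G_t\}$.
\end{prob}

Finally, suppose that $K_t$ is excluded only as a topological minor. Proposition~\ref{prop:lower} still gives a quadratic lower bound on the largest possible degree, while Lu's upper bound~\cite{Lu} is $O(t^7)$. The contractions in Lemmas~\ref{lem:exact} and~\ref{lem:apex} are not available in that setting, so our argument does not improve his upper bound there.

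\end{document}
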